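\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{cla}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\Diamond$\par\medskip}
\newcommand{\proofparagraph}[1]{\par\smallskip\textit{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RC}{\textsc{Rainbow $k$-Coloring}}
\newcommand{\TD}{\textsc{Triangle Decomposition}}
\newcommand{\SAT}{\textsc{3-SAT}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\type}{type}

\title{Few Vertices Are No Excuse: Near-Quadratic Lower Bounds for Rainbow
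Colorings and Triangle Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an $n$-vertex graph, the NP-hard \RC{} problem asks for an edge coloring
with $k$ colors in which any two vertices are joined by a path that repeats no
color. Exhaustive search takes $2^{\Oh(n^2)}$ time, whereas the lower bound of
Kowalik, Lauri, and Soca{\l}a~[SIDMA~'18] has only $n^{3/2}$ in the exponent. We
close this gap up to a factor of $n^{o(1)}$. For every $k\ge2$, we reduce \SAT{}
with $m$ clauses to \RC{} with $\Oh(\sqrt{m\log m})$ vertices. Hence, under the
Satisfiability Hypothesis (SH), no algorithm runs in
$2^{\Oh(n^{2-\varepsilon})}$ time. We then obtain the same lower bound for \TD{},
\textsc{Latin Square Completion}, \textsc{Edge-Disjoint Paths}, \textsc{Edge
Clique Partition}, and \textsc{Edge Clique Cover}. For all of these problems but
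the last, the lower bound is equivalent to SH.
\end{abstract}

\section{Introduction}

A solution to a graph problem often consists of one decision per edge. On
$n$-vertex graphs, trying all solutions then takes time exponential in $n^2$.
For \textsc{Hamiltonian Cycle} and many other problems, dynamic programming
brings the exponent down to $\Oh(n)$. We are interested in problems for which no
such saving is known, and ask whether the quadratic exponent is inherent.

Our main example is the following notion of connectivity, due to Chartrand et
al.~\cite{CJMZ08}.

\begin{definition}
A walk in an edge-colored graph is \emph{rainbow} if its edges have pairwise
different colors. A mapping $c\colon E\to\{1,\dots,k\}$ is a \emph{rainbow
$k$-coloring} of $G=(V,E)$ if any two vertices are joined by a rainbow path.
\end{definition}
\begin{quote}
\RC\\
\textbf{Input}: An undirected graph $G$.\\
\textbf{Question}: Does $G$ have a rainbow $k$-coloring?
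\end{quote}
Throughout, $k\ge2$ is a constant. Our second example is a classic partition
problem.
\begin{quote}
\TD\\
\textbf{Input}: An undirected graph $G=(V,E)$.\\
\textbf{Question}: Can $E$ be partitioned into edge sets of triangles?
\end{quote}
It is closely related to four other problems. \textsc{Edge Clique Cover} asks
whether a given number of cliques suffices to cover all edges, and \textsc{Edge
Clique Partition} requires in addition that the cliques are edge-disjoint.
\textsc{Edge-Disjoint Paths} asks for pairwise edge-disjoint paths that connect
a given set of vertex pairs. \textsc{Latin Square Completion} asks whether a
partially filled $n\times n$ array can be completed so that each of the symbols
$1,\dots,n$ occurs once in every row and once in every column.

We compare running times by a variant of the power index of Stearns and
Hunt~\cite{SH90}.

\begin{definition}
The \emph{exponent} $\xi(\Pi)$ of a problem $\Pi$ is the infimum of all
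$\alpha>0$ such that $\Pi$ can be solved in $2^{\Oh(n^\alpha)}$ time. Here $n$
is the number of vertices for graph problems, the order of the array for
\textsc{Latin Square Completion}, and the number of clauses for \SAT.
\end{definition}

The \emph{Satisfiability Hypothesis (SH)}~\cite{SH90} is equivalent to
$\xi(\SAT)=1$. It is weaker than the Exponential Time Hypothesis
(ETH)~\cite{IPZ01}. Recent preprints announce a refutation of
ETH~\cite{Claude26}, but their running times are consistent with
SH~\cite{MIT26}. We therefore state our results as unconditional reductions and
interpret them under SH.

\paragraph{Related Work.}
\RC{} is NP-hard for every $k\ge2$~\cite{CFMY11,ANS11}. Kowalik, Lauri, and
Soca{\l}a~\cite{KLS18} compressed formulas with $m$ clauses into graphs with
$\Oh(m^{2/3})$ vertices. This excludes $2^{o(n^{3/2})}$ time under ETH and gives
an exponent of at least $3/2$ under SH. They conjectured that the lower bound
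can be raised to $2^{o(n^2)}$. Agrawal~\cite{A17} obtained a tight ETH-based
bound in terms of the number of edges for $k\ge3$, which leaves the dependence
on $n$ open.

Quadratic exponents were reached for problems whose input includes color lists:
by Kowalik and Soca{\l}a~\cite{KS18} for \textsc{List Edge Coloring}, and by
Bulteau, Gr\"uttemeier, Komusiewicz, and Sorge~\cite{BGKS} for list versions of
strong triadic closure. The latter reduction, which builds on~\cite{KLS18}, is
our starting point. It stores the variable occurrences on the edges between two
sets of $\Oh(\sqrt m)$ vertices and colors conflict graphs to separate gadgets
that share a vertex.

\TD{} and \textsc{Latin Square Completion} were shown to be NP-hard by
Holyer~\cite{H81} and Colbourn~\cite{C84}. For \textsc{Edge Clique Cover}, a
double-exponential lower bound in the number of cliques is known~\cite{CPP16}.
We are not aware of a lower bound with exponent greater than one for \TD{} or
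any of its four relatives.

\paragraph{Our Results.}
We determine the exponent of all six problems under SH; see
Table~\ref{tab:results}. For five of them we prove, without any hypothesis, that
the exponent is exactly twice that of \SAT.

\begin{table}[t]
\caption{Size of the instances produced from a formula with $m$ clauses, and the
resulting exponents (Theorem~\ref{thm:exponents}). Under SH, all exponents equal
two.}
\label{tab:results}
\centering
\begin{tabular}{llll}
\toprule
Problem & Size $n$ & Reference & Exponent\\
\midrule
\RC, $k\ge2$ & $\Oh(\sqrt{m\log m})$ & Theorem~\ref{thm:rainbow} & $=2\xi(\SAT)$\\
\midrule
\TD & $m^{1/2+o(1)}$ & Theorem~\ref{thm:triangle} & $=2\xi(\SAT)$\\
\textsc{Latin Square Completion} & $m^{1/2+o(1)}$ & Corollary~\ref{cor:relatives} & $=2\xi(\SAT)$\\
\textsc{Edge-Disjoint Paths} & $m^{1/2+o(1)}$ & Corollary~\ref{cor:relatives} & $=2\xi(\SAT)$\\
\textsc{Edge Clique Partition} & $m^{1/2+o(1)}$ & Corollary~\ref{cor:relatives} & $=2\xi(\SAT)$\\
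\textsc{Edge Clique Cover} & $m^{1/2+o(1)}$ & Corollary~\ref{cor:relatives} & $\ge2\xi(\SAT)$\\
\bottomrule
\end{tabular}
\end{table}

As in~\cite{BGKS}, the formula is stored on the edges of a dense graph. There,
lists over $\Theta(m)$ colors specify which edges interact. Our problems have no
lists, so the graph itself has to do this. We first route the formula through a
permutation network, which makes its wiring very regular. For \RC, a single
gadget then checks a clause in each of many rows of a matrix of variables at
once. For \TD, we prove a general folding theorem: a bounded-degree graph with
regular wiring can be mapped to a graph with about the square root of its number
of vertices, without merging edges and without creating triangles.

Thus, the exponent two predicted in~\cite{KLS18} is correct under SH. Our
reduction misses the literal form of the conjecture by a logarithmic factor: it
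turns a $2^{o(n^2/\log n)}$-time algorithm into a $2^{o(m)}$-time algorithm for
\SAT. Some loss is to be expected, since we also show that the failure of ETH
gives $\Oh(2^{\delta n^2})$-time algorithms for \textsc{Rainbow 2-Coloring} for
all $\delta>0$.

Section~\ref{sec:prelim} describes the routing of formulas.
Section~\ref{sec:hardness} contains the reductions from \SAT.
Section~\ref{sec:exponents} gives the reductions in the opposite direction and
derives the exponents.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
Graphs are simple unless stated otherwise, algorithms are deterministic, and
logarithms are binary. We write $[r]:=\{1,\dots,r\}$ and use $\|\cdot\|$ for the
Euclidean norm. Hidden constants may depend on $k$. A rainbow walk contains a
rainbow path with the same ends, and with $k$ colors it has at most $k$ edges.
The input formula $\phi$ has $m\ge2$ clauses with one to three literals each,
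and its encoding has $\Oh(m\log m)$ bits.

\paragraph{Permutation Networks.}
We use the network of Bene\v{s}~\cite{B65} and recall its short analysis.

\begin{lemma}\label{lem:benes}
Given a permutation $\pi$ of $\{0,1\}^D$, one can compute in $2^{\Oh(D)}$ time
permutations with $\pi=\sigma_{2D-1}\circ\dots\circ\sigma_1$ such that
$\sigma_i$ changes no bit other than bit $\min(i,2D-i)$.
\end{lemma}
\begin{proof}
The case $D=1$ is trivial. Otherwise, form a bipartite multigraph on two copies
of $\{0,1\}^{D-1}$ that has, for each $p$, an edge from the last $D-1$ bits of
$p$ to the last $D-1$ bits of $\pi(p)$. It is $2$-regular and thus has a proper
edge coloring $p\mapsto c(p)\in\{0,1\}$. Let $\sigma_1$ overwrite the first bit
of $p$ with $c(p)$, and let $\sigma_{2D-1}^{-1}$ overwrite the first bit of
$\pi(p)$ with $c(p)$. Both are permutations, and
$\sigma_{2D-1}^{-1}\circ\pi\circ\sigma_1^{-1}$ preserves the first bit. We factor
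it recursively on both halves of the cube.
\end{proof}

\paragraph{Routed Formulas.}
Routing a formula through a fixed network is a standard step in the construction
of short probabilistically checkable proofs~\cite{PS94}. We need the following
version. Let $2^D\ge4m$ and call the elements of $\{0,1\}^D$ \emph{slots}. The
$j$th literal of the $i$th clause of $\phi$ occupies the slot whose first $D-2$
bits encode $i-1$ and whose last two bits encode $j-1$. Let $\pi_\phi$
cyclically permute the slots occupied by each variable and fix the unoccupied
slots.

\begin{definition}
Let $\pi_\phi=\sigma_{L-1}\circ\dots\circ\sigma_0$ be a factorization into
$L\ge2$ permutations. The corresponding \emph{routed formula} has a variable
$y_{\ell,p}$ for each $\ell\in\Z_L$ and each slot $p$. For each $\ell$ and $p$,
it has two \emph{link clauses} expressing
$y_{\ell,p}=y_{\ell+1,\sigma_\ell(p)}$. Its \emph{main clauses} are the clauses
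of $\phi$, with the variable in slot $p$ replaced by $y_{0,p}$.
\end{definition}

\begin{lemma}\label{lem:routed}
A routed formula is satisfiable if and only if $\phi$ is. Each of its variables
occurs in at most five clauses, and no clause contains a variable twice.
\end{lemma}
\begin{proof}
An assignment to the variables $y_{0,p}$ extends to one that satisfies all link
clauses exactly if $y_{0,p}=y_{0,\pi_\phi(p)}$ for all $p$. This says that all
occurrences of a variable of $\phi$ have the same value. Each variable occurs in
four link clauses and at most one main clause, and different literals of $\phi$
occupy different slots.
\end{proof}

\section{Hardness Results}
\label{sec:hardness}

\subsection{Rainbow Colorings}

We first arrange the variables in a matrix such that each clause lies in one row
or one column, and such that the clauses have few different shapes.

\begin{definition}
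A \emph{grid formula} has variables $x_{a,b}$ for $a$ in a set $A$ of rows and
$b$ in a set $B$ of columns. A \emph{row pattern} consists of at most three
distinct columns, each with a sign. Applied to a row $a$, it yields the clause
that contains $x_{a,b}$ for its positive columns $b$ and $\overline{x_{a,b}}$
for its negative columns $b$. \emph{Column patterns} are defined symmetrically.
Each clause of a grid formula is given as a pattern applied to a row or column.
The \emph{order} of the formula is $|A|+|B|$ plus the number of distinct
patterns that it uses.
\end{definition}

\begin{lemma}\label{lem:grid}
Given $\phi$, one can compute in polynomial time an equisatisfiable grid formula
of order $\Oh(\sqrt{m\log m})$.
\end{lemma}
\begin{proof}
Let $d\ge2$ be minimal with $4^d\ge4m$. Set $D:=2d$ and write slots as pairs
$(u,v)$ of $d$-bit strings. The \emph{successors} of a string are the string
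itself, its two rotations by one position, and the string with its first bit
flipped. A \emph{$u$-move} is a permutation of the slots that maps every $(u,v)$
to some $(u',v)$ where $u'$ is a successor of $u$. We define \emph{$v$-moves}
symmetrically.

\begin{cla}
The permutation $\pi_\phi$ is a product of $\Oh(d)$ moves.
\end{cla}
\begin{claimproof}
The factors from Lemma~\ref{lem:benes} form three blocks, acting on $u$, on $v$,
and on $u$ again. Within a block, consecutive factors act on neighboring bits.
Let $R$ be the move that rotates $u$ to the left. A factor acting on bit $j$ of
$u$ equals $R^{-(j-1)}\circ\mu\circ R^{j-1}$, where $\mu$ changes only the first
bit of $u$ and is thus a move. After this substitution, the rotations between
consecutive factors cancel to $R$ or $R^{-1}$. At most $d$ rotations remain at
each end of the block. The block acting on $v$ is treated in the same way.
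\end{claimproof}

By inserting identities, we obtain a factorization
$\pi_\phi=\sigma_{L-1}\circ\dots\circ\sigma_0$ with $L=4t(t+1)$ and
$t=\Oh(\sqrt d)$, in which $\sigma_\ell$ is a $v$-move for even $\ell$ and a
$u$-move for odd $\ell$. We place the variables of the corresponding routed
formula in a matrix. For $\ell\in\Z_L$, let
\[
f(\ell):=\lfloor\ell/2\rfloor\bmod 2t\qquad\text{and}\qquad
g(\ell):=\lceil\ell/2\rceil\bmod(2t+2).
\]
These are well-defined because $L/2$ is the least common multiple of $2t$ and
$2t+2$. Moreover, $(f(\ell),g(\ell))$ determines $\ell$: the parity of $\ell$ is
that of $f(\ell)+g(\ell)$, and given this parity we know $\lfloor\ell/2\rfloor$
modulo both $2t$ and $2t+2$. Hence, we may put $y_{\ell,(u,v)}$ in row
$(f(\ell),u)$ and column $(g(\ell),v)$ without collisions. There are
$\Oh(t2^d)=\Oh(\sqrt{m\log m})$ rows and columns.

It remains to count the patterns. For even $\ell$, we have $f(\ell+1)=f(\ell)$
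and $g(\ell+1)=g(\ell)+1$. A link clause from level $\ell$ thus lies in one row
and uses columns $(g,v)$ and $(g+1,v')$, where $v'$ is one of at most four
successors of $v$. This gives $\Oh(1)$ row patterns per column. Symmetrically,
odd $\ell$ give $\Oh(1)$ column patterns per row. A main clause lies in a row
$(0,u)$ and uses columns $(0,v)$ whose strings $v$ agree in their first $d-2$
bits. This gives $\Oh(2^d)$ further patterns.
\end{proof}

Following~\cite{CFMY11,KLS18}, we pass through a more general problem. A
\emph{request instance} consists of a graph $H$, a set $S$ of vertex pairs
called \emph{requests}, and a precoloring of some edges. A \emph{solution} is an
extension of the precoloring to an edge coloring with colors in $[k]$ under
which every request is joined by a rainbow path. The \emph{request graph} is
$(V(H),S)$.

\begin{lemma}\label{lem:requests}
A grid formula of order $N$ can be transformed in polynomial time into an
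equivalent request instance with $\Oh(N)$ vertices, $\Oh(N)$ precolored edges,
and a bipartite request graph.
\end{lemma}
\begin{proof}
Start with the complete bipartite graph on $A$ and $B$, and leave its edges
uncolored. For each row pattern $P$, add a path on new vertices $P_2,\dots,P_k$
and precolor its edge $P_{i-1}P_i$ with $i$ for $3\le i\le k$. Join $P_2$ to each
column of $P$ by an edge that is precolored $2$ if the column is positive and
$1$ if it is negative. For each clause that applies $P$ to a row $a$, add the
request $\{a,P_k\}$. Treat column patterns symmetrically. Every request joins a
vertex of $A\cup B$ to a pattern vertex, so the request graph is bipartite.

The paths with at most $k$ edges from $P_k$ to $a$ are exactly the paths
$P_k,\dots,P_2,b,a$ where $b$ is a column of $P$. Such a path is rainbow if and
only if either $b$ is positive and $ab$ has color $1$, or $b$ is negative and
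$ab$ has color $2$. Thus, a satisfying assignment yields a solution by coloring
$ab$ with $1$ if $x_{a,b}$ is true and with $2$ otherwise. Conversely, a
solution yields a satisfying assignment by making $x_{a,b}$ true exactly if $ab$
has color $1$.
\end{proof}

Since few edges are precolored, each of them can have gadgets of its own.

\begin{lemma}\label{lem:precolor}
The instance from Lemma~\ref{lem:requests} can be transformed in polynomial time
into an equivalent request instance with $\Oh(N)$ vertices and no precolored
edges, together with a proper $3$-coloring of its request graph.
\end{lemma}
\begin{proof}
Add $k$ disjoint edges $r_1,\dots,r_k$ on new vertices. List all pairs
$(r_i,r_j)$ with $i<j$, and all pairs $(e,r_j)$ where $e$ is precolored with a
color other than $j$. Then drop the precoloring. Up to renaming the colors, a
coloring respects the old precoloring and gives $r_j$ color $j$ for all $j$
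exactly if the two edges of each listed pair have different colors.

To enforce this for a listed pair $(e,e')$, connect an end of $e$ to an end of
$e'$ by a new path with $3k$ edges. This results in a path $w_0,\dots,w_{3k+2}$
with first edge $e$ and last edge $e'$. Add the requests $\{w_i,w_{i+k}\}$ for
$0\le i\le2k+2$. Each of them contains an inner vertex of the new path, and each
such vertex is in at most two requests. We can therefore extend the $2$-coloring
of the old request graph greedily to a $3$-coloring.

The new paths are too long to serve an old request. We claim that
$w_i,\dots,w_{i+k}$ is the only path with at most $k$ edges that serves
$\{w_i,w_{i+k}\}$. For $1\le i\le2k+1$, every other path uses the remaining $2k$
edges of the new path. For $i=0$, a path from $w_k$ with at most $k$ edges
cannot reach $w_{3k+1}$, so it reaches $w_1$ after $k-1$ edges and must end with
$e$. The case $i=2k+2$ is symmetric.

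Hence, the new requests are satisfied exactly if any $k$ consecutive edges of
$w_0,\dots,w_{3k+2}$ have different colors. Equivalently, the first $k$ edges
have different colors and these repeat with period $k$. Then $e'$ has the color
of $w_1w_2$, which differs from that of $e$. Conversely, any two different
colors on $e$ and $e'$ extend to such a periodic coloring.
\end{proof}

Finally, we remove the requests. The corresponding step in~\cite{KLS18} uses
biclique covers and needs a request graph of small degree. Our request graph is
dense, so we use its small chromatic number instead.

\begin{lemma}\label{lem:norequests}
Given a request instance $(H,S)$ with $N$ vertices and no precolored edges, and
a proper coloring $\chi\colon V(H)\to[3]$ of its request graph, one can compute
in polynomial time an equivalent instance $G$ of \RC{} with $\Oh(N)$ vertices.
\end{lemma}
\begin{proof}
Let $h:=\lfloor(k-1)/2\rfloor$. Name the colors $\alpha_1,\dots,\alpha_h$,
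$\beta_1,\dots,\beta_h$, $\gamma$, and, if $k$ is even, $\gamma'$. Call a pair
of distinct vertices of $H$ \emph{free} if it is not a request. We extend $H$ to
$G$ and specify an intended color for each new edge. These colors are not part
of the instance.

\proofparagraph{The Towers.}
Each $v\in V(H)$ is level $0$ of a \emph{tower}. For $i\in[h]$, level $i$
consists of two new vertices $v_i^\alpha$ and $v_i^\beta$. All vertices on level
$i-1$ are joined to $v_i^\alpha$ with color $\alpha_i$ and to $v_i^\beta$ with
color $\beta_i$. The vertices on level $h$ are the \emph{tops} of $v$. In
particular, for $k=2$ the only top of $v$ is $v$ itself. From any vertex on
level $i$, a top can be reached by an \emph{$\alpha$-climb} with colors
$\alpha_{i+1},\dots,\alpha_h$, and also by a \emph{$\beta$-climb} with colors
$\beta_{i+1},\dots,\beta_h$.

\proofparagraph{The Hubs.}
Suppose that $k=2h+1$. For each free pair $\{u,v\}$, join all tops of $u$ to all
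tops of $v$ with color $\gamma$. For each top $t$, add a \emph{hub} $z_t$. Join
it to $t$ with color $\gamma$ and to all other tops of all towers with color
$\alpha_1$.

Suppose that $k=2h+2$. For each $v\in V(H)$, add \emph{hubs}
$z_{v,0},\dots,z_{v,3}$. Join $z_{v,0}$ to the tops of $v$ with color $\gamma'$.
For $j\in[3]$, join $z_{v,j}$ to the tops of $v$ with color $\gamma$, and join
it with color $\gamma'$ to the tops of every $u$ such that $\chi(u)=j$ and
$\{u,v\}$ is free. As $\chi$ is proper, any two vertices of $H$ whose tops are
adjacent to a common hub form a free pair.

In both cases, make the hubs a clique. Its edges have color $\alpha_1$ if
$h\ge1$ and color $\gamma'$ if $h=0$.

\proofparagraph{Correctness.}
We show that $(H,S)$ has a solution if and only if $G$ has a rainbow
$k$-coloring.

$(\Rightarrow)$ Color $H$ according to the solution and give all other edges
their intended colors. Requests are served in $H$, and any two hubs are
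adjacent. Three kinds of pairs remain.

\textbf{Case 1:} a free pair $\{u,v\}$. Take an $\alpha$-climb from $u$ and a
$\beta$-climb from $v$. Their ends are joined by an edge of color $\gamma$ if
$k$ is odd, and via $z_{u,\chi(v)}$ with colors $\gamma,\gamma'$ if $k$ is even.

\textbf{Case 2:} vertices $x$ and $y$ in the towers of $u$ and $v$, where
possibly $u=v$, and $x$ is not on level $0$. Take an $\alpha$-climb from $x$ to
a top $t$ and a $\beta$-climb from $y$ to a top $t'$. Neither uses $\alpha_1$.
If $t=t'$, they form a rainbow walk. Otherwise, connect them by $t,z_t,t'$ with
colors $\gamma,\alpha_1$ if $k$ is odd, and by $t,z_{u,1},z_{v,0},t'$ with
colors $\gamma,\alpha_1,\gamma'$ if $k$ is even.

\textbf{Case 3:} a hub $z$ and a vertex $y$ in the tower of $v$. Take a
$\beta$-climb from $y$ to a top $t$. If $k$ is odd, then $tz$ is an edge of
color $\gamma$ or $\alpha_1$. If $k$ is even, continue to $z_{v,1}$ with color
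$\gamma$ and, unless $z=z_{v,1}$, to $z$ along an edge of the hub clique.

$(\Leftarrow)$ It suffices to show that every path with at most $k$ edges that
serves a request lies in $H$. Each new edge has an end outside $H$. A path that
leaves $H$ therefore has a subpath $W$ between distinct $u,v\in V(H)$ that has
inner vertices, none of which is in $H$. The path $W$ needs at least $h$ edges
in the tower of $u$ to reach a top, and likewise at least $h$ edges in the tower
of $v$. Between these towers, it needs at least one edge if $k$ is odd and at
least two edges if $k$ is even. By construction, this minimum is attained only
if $\{u,v\}$ is free. Hence, $W$ has at least $k$ edges, and more than $k$
unless $\{u,v\}$ is free. So $W$ is the entire path and its ends form a free
pair, a contradiction.
\end{proof}

Lemmas~\ref{lem:grid}--\ref{lem:norequests} together give our first main result.

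\begin{theorem}\label{thm:rainbow}
For every $k\ge2$, there is a polynomial-time reduction that maps \SAT{}
instances with $m$ clauses to \RC{} instances with $\Oh(\sqrt{m\log m})$
vertices.
\end{theorem}

\subsection{Folding Graphs without Creating Triangles}

For \TD, we first build a large sparse instance and then identify vertices. The
difficulty is that a dense graph tends to contain unintended triangles. We avoid
them by combining the coloring of a conflict graph with the sphere argument of
Behrend~\cite{Be46}, which Ruzsa and Szemer\'edi~\cite{RS78} used to build dense
graphs whose triangles are edge-disjoint. Unlike there, our triangles must
overlap in a prescribed way.

\begin{definition}
Let $q\ge2$. A \emph{$(q,d,\lambda)$-placement} of a graph $\Gamma$ assigns to
each vertex $v$ a position $\pos(v)=(a_v,b_v)$ with
$a_v,b_v\in\{0,\dots,q-1\}^d$. It is required that at most $\lambda$ vertices
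share a position, and that the positions of adjacent vertices differ in at most
two of the $2d$ coordinates.
\end{definition}

\begin{theorem}\label{thm:fold}
Fix $\Delta$. Let $\Gamma$ be a graph of maximum degree at most $\Delta$, given
with a proper coloring $\tau\colon V(\Gamma)\to\{0,\dots,\Delta\}$ and a
$(q,d,\lambda)$-placement. One can compute in polynomial time a graph $G$ with
at most $((\Delta+1)q)^d\cdot(\lambda dq)^{\Oh(1)}$ vertices and a surjection
$F\colon V(\Gamma)\to V(G)$ such that
\begin{enumerate}
\item[a)] $F$ identifies only vertices with the same value of $\tau$,
\item[b)] $F$ induces a bijection between the edges of $\Gamma$ and those of
$G$, and
\item[c)] $F$ induces a bijection between the triangles of $\Gamma$ and those of
$G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Say that two vertices \emph{conflict} if they have the same position or their
distance in $\Gamma$ is at most three. Greedily compute a proper coloring $\chi$
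of this conflict graph with $\lambda+\Oh(1)$ colors. Define
\begin{align*}
\lab(v)&:=\bigl(\chi(v),\|b_v\|^2\bigr),\\
\type(v)&:=\bigl(\tau(v),\ \lab(v),\
\{(\lab(w),\pos(w)-\pos(v))\mid w\text{ adjacent to }v\}\bigr),\\
F(v)&:=\bigl(\type(v),\ a_v+\tau(v)\,b_v\bigr).
\end{align*}
The graph $G$ has the image of $F$ as its vertex set, and an edge $F(u)F(v)$ for
each edge $uv$ of $\Gamma$. Statement a) holds since the type includes $\tau$.
In particular, $G$ has no loops.

There are $\Oh(\lambda dq^2)$ labels and at most $(4dq)^2$ differences between
positions of adjacent vertices. As degrees are bounded, there are
$(\lambda dq)^{\Oh(1)}$ types. The second component of $F$ takes at most
$((\Delta+1)q)^d$ values. This proves the size bound.

We use two consequences of the definition. Let $F(u)=F(u')$.
\begin{enumerate}
\item[(i)] If $\pos(u')-\pos(u)=(x,y)$, then $x+\tau(u)y=0$. If $(x,y)=0$, then
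$u=u'$, because $\chi(u)=\chi(u')$.
\item[(ii)] For each neighbor $v$ of $u$, there is exactly one neighbor $v'$ of
$u'$ with $\chi(v')=\chi(v)$. It satisfies $\lab(v')=\lab(v)$ and
$\pos(v')-\pos(v)=\pos(u')-\pos(u)$.
\end{enumerate}
In (ii), existence follows from the equality of the types, and uniqueness holds
because any two neighbors of $u'$ conflict.

\begin{cla}\label{cla:edges}
Different edges of $\Gamma$ have different images.
\end{cla}
\begin{claimproof}
Let $uv$ and $u'v'$ be edges with $F(u)=F(u')$ and $F(v)=F(v')$. By (ii),
$\pos(u')-\pos(u)$ and $\pos(v')-\pos(v)$ are the same vector $(x,y)$. By (i),
$x+\tau(u)y=x+\tau(v)y=0$. Since $\tau(u)\ne\tau(v)$, we get $(x,y)=0$ and hence
$u=u'$ and $v=v'$.
\end{claimproof}

This proves b). It also shows that different triangles of $\Gamma$ are mapped to
different triangles of $G$. Statement c) now follows from the next claim.

\begin{cla}
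Every triangle of $G$ is the image of a triangle of $\Gamma$.
\end{cla}
\begin{claimproof}
The three edges of the triangle are images of edges $uv$, $v'w'$, and $u''w''$
with $F(v)=F(v')$, $F(u)=F(u'')$, and $F(w')=F(w'')$. By (ii), $v$ has a
neighbor with the label of $w'$, and $u$ has a neighbor with the label of $w''$.
These two neighbors have the same $\chi$-color and distance at most three, so
they are the same vertex $w$. Again by (ii), we can write
\begin{align*}
(x_1,y_1)&:=\pos(v')-\pos(v)=\pos(w')-\pos(w),\\
(x_2,y_2)&:=\pos(u'')-\pos(u)=\pos(w'')-\pos(w).
\end{align*}
The values $i:=\tau(u)$, $j:=\tau(v)$, and $l:=\tau(w')$ are pairwise different.
Applying (i) to the three identified pairs gives
\[
x_1+jy_1=0,\qquad x_2+iy_2=0,\qquad (x_1-x_2)+l(y_1-y_2)=0.
\]
Therefore, $y_2=\kappa y_1$ with $\kappa=(l-j)/(l-i)\notin\{0,1\}$. Since $w$,
$w'$, and $w''$ have the same label, the vectors $b_w$, $b_w+y_1$, and
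$b_w+\kappa y_1$ have the same norm. A line meets a sphere in at most two
points, so $y_1=0$. It follows that $y_2=x_1=x_2=0$. Hence $v'=v$, $u''=u$, and
$w'=w''=w$, as they agree in position and $\chi$-color. The three edges thus
form the triangle $uvw$ of $\Gamma$.
\end{claimproof}
\end{proof}

\subsection{Triangle Decompositions and Related Problems}

To apply Theorem~\ref{thm:fold}, we need a bounded-degree instance with a good
placement. Its gadgets are variants of the triangulated tori of
Holyer~\cite{H81} and Colbourn~\cite{C84}.

\begin{theorem}\label{thm:triangle}
There is a polynomial-time reduction that maps \SAT{} instances with $m$ clauses
to \TD{} instances with $\sqrt m\cdot2^{\Oh(\sqrt{\log m})}$ vertices. The
output graph is tripartite and comes with a tripartition.
\end{theorem}
\begin{proof}
Let $d:=\lceil\sqrt{\log(4m)/2}\,\rceil$, $q:=2^d$, and $D:=2d^2$. Then
$2^D\ge4m$. Let $\psi$ be the routed formula for the factorization of $\pi_\phi$
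from Lemma~\ref{lem:benes}. We translate $\psi$ into an exact cover instance,
and this into a graph $\Gamma$, which we then fold.

\proofparagraph{The Exact Cover Instance.}
The elements are the variables $y$ of $\psi$, the clauses $C$ of $\psi$, and the
triples $(C,y,s)$ where $y$ occurs in $C$ and $s\in\{0,1\}$. The sets are
\begin{align*}
X_{y,s}&:=\{y\}\cup\{(C,y,s)\mid y\text{ occurs in }C\},\\
X_{C,\nu}&:=\{C\}\cup\{(C,y,1-\nu(y))\mid y\text{ occurs in }C\},
\end{align*}
where $\nu$ ranges over the assignments to the variables of $C$ that satisfy
$C$. A subfamily that covers each element exactly once contains one set
$X_{y,s}$ per variable and one set $X_{C,\nu}$ per clause. These cover the
triples exactly once if and only if $\nu(y)=s$ whenever $y$ occurs in $C$. Thus,
an exact cover exists if and only if $\psi$ is satisfiable. Each set has at most
six elements, and each element is in at most seven sets.

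\proofparagraph{The Set Gadget.}
For a set with $r$ elements, take the graph on $\Z_{6r}\times\Z_6$ in which
$(i,j)$ is adjacent to $(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$. It is properly
colored by $\tau(i,j):=(i+j)\bmod3$. Its triangles are
\[
P(i,j):=\{(i,j),(i+1,j),(i+1,j+1)\}\quad\text{and}\quad
Q(i,j):=\{(i,j),(i,j+1),(i+1,j+1)\}.
\]
Each edge lies in one $P$-triangle and one $Q$-triangle. For each of the $r$
multiples $i$ of six, delete the three edges of $Q(i,0)$. This destroys $Q(i,0)$,
$P(i,0)$, $P(i-1,0)$, and $P(i,1)$. The six remaining edges of these triangles
form the cycle
\[
(i,0),\ (i+1,0),\ (i+1,1),\ (i+1,2),\ (i,1),\ (i-1,0),
\]
which we call a \emph{port}. Ports are induced cycles with colors
$0,1,2,0,1,2$. Different ports are disjoint and have no edges between them. An
edge of a port lies in just one triangle, which is a $Q$-triangle. Every other
edge is called \emph{inner} and still lies in two triangles.

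\begin{cla}\label{cla:torus}
Exactly two sets of triangles of the gadget cover each inner edge exactly once:
the set of all $P$-triangles, which covers no port edge, and the set of all
$Q$-triangles, which covers each port edge once.
\end{cla}
\begin{claimproof}
Both sets have the stated properties. Call two triangles neighbors if they share
an edge, which is then inner. Of two neighbors, one is a $P$-triangle, one is a
$Q$-triangle, and exactly one must be chosen. It thus suffices to show that the
neighbor relation is connected.

For fixed $j\notin\{0,1\}$, the triangles
$\dots,Q(i,j),P(i,j),Q(i+1,j),\dots$ all survive and form a cycle of neighbors.
For fixed $i\not\equiv0,5\pmod6$, so do the triangles
$\dots,P(i,j),Q(i,j),P(i,j+1),\dots$. Each cycle of the first kind meets each
cycle of the second kind. The only other triangles are $Q(i,1)$, $Q(i-1,0)$,
$P(i-1,1)$, and $Q(i-1,1)$ for multiples $i$ of six. The first is a neighbor of
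$P(i,2)$. The other three form a path of neighbors that continues to $P(i-1,2)$.
\end{claimproof}

\proofparagraph{Connecting the Gadgets.}
The graph $\Gamma$ contains a $6$-cycle with colors $0,1,2,0,1,2$ for each
element and a gadget for each set. Identify the ports of each gadget with the
cycles of the elements of its set, respecting the colors. The gadget vertices
outside the ports are \emph{private}. The graph $\Gamma$ is properly $3$-colored
by $\tau$ and has maximum degree at most $42$.

The element cycles remain induced and pairwise nonadjacent. So every triangle of
$\Gamma$ contains a private vertex, and it is then a triangle of the gadget of
this vertex. By Claim~\ref{cla:torus}, a triangle decomposition of $\Gamma$
selects either all $P$-triangles or all $Q$-triangles in each gadget. The edges
of the element cycles are covered exactly once if and only if the gadgets with
$Q$-triangles correspond to an exact cover. Hence, $\Gamma$ has a triangle
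decomposition if and only if $\phi$ is satisfiable.

\proofparagraph{Folding.}
Cut each slot into $2d$ blocks of $d$ bits and read it as a position in
$\{0,\dots,q-1\}^{2d}$. Place each variable $y_{\ell,p}$ at $p$, and each clause
at the position of one of its variables. The slots of two variables in a common
clause differ in at most two bits. Place the cycle of $y$ and the private
vertices of $X_{y,s}$ at the position of $y$. Place the cycles of $C$ and
$(C,y,s)$, and the private vertices of $X_{C,\nu}$, at the position of $C$.

Adjacent vertices of $\Gamma$ now have the same position, or the positions of a
variable and a clause containing it. Each slot holds $2D-1$ variables. We
therefore have a $(q,d,\Oh(D))$-placement. Theorem~\ref{thm:fold} yields a
tripartite graph $G$ that has a triangle decomposition exactly if $\Gamma$ has
one. It has at most
\[
(43q)^d\cdot(Ddq)^{\Oh(1)}=2^{d^2+\Oh(d)}=\sqrt m\cdot2^{\Oh(\sqrt{\log m})}
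\]
vertices.
\end{proof}

The known reductions from tripartite \TD{} preserve the number of vertices up to
a constant factor. We include them for completeness; the one for Latin squares
follows Colbourn~\cite{C84}.

\begin{corollary}\label{cor:relatives}
There are polynomial-time reductions that map \SAT{} instances with $m$ clauses
to instances with $n\le\sqrt m\cdot2^{\Oh(\sqrt{\log m})}$ of \textsc{Edge Clique
Cover}, \textsc{Edge Clique Partition}, \textsc{Edge-Disjoint Paths}, and
\textsc{Latin Square Completion}.
\end{corollary}
\begin{proof}
Let $G=(V,E)$ with parts $V_0,V_1,V_2$ be the graph from
Theorem~\ref{thm:triangle}. We may assume that each vertex has equally many
neighbors in the two other parts, since otherwise we can output a fixed
no-instance. Then there are $|E|/3$ edges between any two parts.

\proofparagraph{Cliques.}
A clique of $G$ has at most three edges. So $|E|/3$ cliques cover $E$ if and
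only if they form a triangle decomposition.

\proofparagraph{Paths.}
Delete the edges between $V_0$ and $V_1$ and make their ends the terminal pairs.
Each of the $|E|/3$ paths needs at least two of the $2|E|/3$ remaining edges.
Thus, in a solution all paths have two edges and all edges are used. This is the
same as a triangle decomposition of $G$.

\proofparagraph{Latin Squares.}
Add isolated vertices until all parts have the same size $r$. Identify $V_0$,
$V_1$, and $V_2$ with the first $r$ rows, columns, and symbols of an array of
order $2r$. A symbol is \emph{reserved} in a row or column if the two are
adjacent in $G$. It is \emph{available} there if it is neither reserved nor used
there so far. For nonadjacent $i\in V_0$ and $j\in V_1$, write
$r+1+((i+j)\bmod r)$ in cell $(i,j)$.

By the degree assumption, exactly $r$ symbols are available in each of the first
$r$ rows. The bipartite availability graph between these rows and the symbols
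has maximum degree $r$. By K\H{o}nig's theorem, it has a proper edge coloring
with $r$ colors. Use its color classes to fill columns $r+1,\dots,2r$ in these
rows.

Now exactly $r$ symbols are available in each of the $2r$ columns. A symbol that
is reserved in $s$ rows is used in $r-s$ columns and reserved in $s$ columns.
These columns are different, since a reserved symbol does not occur in the first
$r$ columns. So each symbol is available in exactly $r$ columns. Split this
$r$-regular bipartite graph into $r$ perfect matchings and use them to fill the
last $r$ rows.

The empty cells are now the edges between $V_0$ and $V_1$, and the symbols
missing from a row or column are those reserved in it. Writing symbol $z$ in
cell $(i,j)$ corresponds to choosing the triangle $ijz$. In this way,
completions correspond to triangle decompositions.
\end{proof}

\section{Exponents and Upper Bounds}
\label{sec:exponents}

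We now show that the reductions can be reversed with a polylogarithmic loss. We
use the following form of the Cook--Levin theorem~\cite{Cook88}: if a
nondeterministic multitape Turing machine runs in time $T$, where $T$ is a
polynomially bounded and efficiently computable bound, then its acceptance of a
given input can be expressed in polynomial time by a 3-CNF formula with
$\Oh(T\log T)$ clauses.

\begin{lemma}\label{lem:converse}
Each problem in Table~\ref{tab:results} other than \textsc{Edge Clique Cover}
reduces in polynomial time to \SAT{} with $n^2(\log n)^{\Oh(1)}$ clauses.
\end{lemma}
\begin{proof}
An instance is a list of $\Oh(n^2)$ records with $\Oh(\log n)$ bits each. By
merge sort, a multitape machine can sort and compare such lists in
$n^2(\log n)^{\Oh(1)}$ time. It remains to give certificates that can be checked
with a constant number of these operations.

For \RC, guess a color for every edge. For every vertex pair, guess a walk of
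length at most $k$ between them, annotated with pairwise different colors. Check
that all annotated edges occur in the list of colored edges. For \TD{} and
\textsc{Edge Clique Partition}, guess the cliques, each with at least two
vertices, and check their sizes or their number. List the vertex pairs inside
them, rejecting as soon as there are more than $|E|$, and compare this list with
$E$. For \textsc{Edge-Disjoint Paths}, guess walks of total length at most $|E|$
between the terminal pairs and check that their edges are distinct members of
$E$. For \textsc{Latin Square Completion}, guess the full array, compare it with
the input, and check that no pair of a symbol with a row or a column repeats.
\end{proof}

\begin{theorem}\label{thm:exponents}
Let $\Pi$ be \RC{} for some $k\ge2$, \TD, \textsc{Latin Square Completion},
\textsc{Edge-Disjoint Paths}, or \textsc{Edge Clique Partition}. Then
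$\xi(\Pi)=2\xi(\SAT)$. In particular, $\Pi$ can be solved in
$2^{\Oh(n^{2-\varepsilon})}$ time for some $\varepsilon>0$ if and only if SH
fails. The exponent of \textsc{Edge Clique Cover} lies between $2\xi(\SAT)$ and
$2$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:rainbow} and~\ref{thm:triangle} and
Corollary~\ref{cor:relatives}, a $2^{\Oh(n^\alpha)}$-time algorithm for any of
the six problems solves \SAT{} in $2^{m^{\alpha/2+o(1)}}$ time. By
Lemma~\ref{lem:converse}, a $2^{\Oh(m^\alpha)}$-time algorithm for \SAT{} solves
$\Pi$ in $2^{n^{2\alpha+o(1)}}$ time. Finally, \textsc{Edge Clique Cover} can be
solved in $2^{\Oh(n^2)}$ time by dynamic programming over the subsets of $E$.
\end{proof}

The reductions also limit preprocessing. Dell and van Melkebeek~\cite{DM14}
showed that, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, \SAT{}
with $N$ variables cannot be reduced in polynomial time to instances of any
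language with $\Oh(N^{3-\varepsilon})$ bits. After removing duplicate clauses we
have $m=\Oh(N^3)$, so our instances satisfy $n\le N^{3/2+o(1)}$. This gives the
following.

\begin{corollary}
Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, no problem in
Table~\ref{tab:results} has a polynomial-time compression to
$\Oh(n^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\end{corollary}

Our last result shows that, for two colors, a lower bound of $2^{\Omega(n^2)}$
would imply ETH. Given the announced refutation of ETH, the loss in our lower
bound thus cannot be removed entirely. The proof adapts the width reduction of
Schuler~\cite{Sch05} to linear forms.

\begin{proposition}\label{prop:two}
If \SAT{} with $N$ variables can be solved in $\Oh(2^{\delta N})$ time for every
$\delta>0$, then \textsc{Rainbow 2-Coloring} can be solved in
$\Oh(2^{\delta n^2})$ time for every $\delta>0$.
\end{proposition}
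\begin{proof}
Represent the color of an edge $e$ by $x_e\in\mathbb F_2$. A nonadjacent pair
$\{u,v\}$ requires that one of the forms $x_{uw}+x_{wv}$ is nonzero, where $w$
ranges over the common neighbors of $u$ and $v$. Fix a constant $t\ge2$. We
process the pairs in order and maintain a set $U$ of forms that are required to
vanish. Initially, $U$ is empty.

Suppose that the forms of the current pair have rank at most $t$ modulo the span
of $U$. Choose a basis among them, record the constraint that one of the basis
forms is nonzero, and go to the next pair. Whenever $U$ vanishes, this
constraint is equivalent to the requirement of the pair. If the rank exceeds
$t$, choose $t$ forms of the pair that are independent modulo $U$, and branch.
In the first branch, record that one of them is nonzero and go to the next pair.
In the second branch, add them to $U$ and stay at the current pair.

A coloring is rainbow if and only if, at some leaf, it satisfies the recorded
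constraints and makes $U$ vanish. Each second branch raises the rank of $U$ by
$t$, so it is taken at most $n^2/t$ times on the way to a leaf. A leaf is
determined by how often this happens at each pair. Hence, there are at most
$\binom{n^2+\lfloor n^2/t\rfloor}{n^2}=2^{\Oh(n^2(\log t)/t)}$ leaves. Each leaf
has $\Oh(n^2)$ constraints on at most $2t$ variables each. It can thus be
written as a 3-CNF formula with at most $c_tn^2$ variables, where $c_t$ depends
only on $t$. Choose $t$ such that there are $\Oh(2^{\delta n^2/3})$ leaves, and
solve each of them with the assumed algorithm for the constant $\delta/(3c_t)$.
\end{proof}

\section{Conclusion}

Under SH, the exponent of \RC{} is two for every $k\ge2$, and the same holds for
five classic problems about partitioning and covering edges. Several questions
remain. First, does Proposition~\ref{prop:two} extend to $k\ge3$? Its proof
relies on the constraints being linear. Second, is the exponent of \textsc{Edge
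Clique Cover} equal to $2\xi(\SAT)$? The certificates of
Lemma~\ref{lem:converse} may be too expensive to check when the cliques overlap
heavily. Third, can the factor $2^{\Oh(\sqrt{\log m})}$ in
Theorem~\ref{thm:triangle} be made polylogarithmic? With folding alone, this
would require denser Ruzsa--Szemer\'edi graphs than Behrend's construction
provides.

Finally, Theorem~\ref{thm:fold} applies to any problem that depends only on the
incidences between edges and triangles. It would be interesting to know what
compression is possible when other subgraphs, such as $4$-cycles, have to be
preserved.

\begin{thebibliography}{99}
\small
\bibitem{A17} A.~Agrawal. Fine-grained complexity of rainbow coloring and its
variants. In \emph{Proc.\ MFCS}, 2017.
\bibitem{ANS11} P.~Ananth, M.~Nasre, and K.~K. Sarpatwar. Rainbow connectivity:
Hardness and tractability. In \emph{Proc.\ FSTTCS}, 2011.
\bibitem{Be46} F.~A. Behrend. On sets of integers which contain no three terms
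in arithmetical progression. \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA}, 32, 1946.
\bibitem{B65} V.~E. Bene\v{s}. \emph{Mathematical Theory of Connecting Networks
and Telephone Traffic}. Academic Press, 1965.
\bibitem{BGKS} L.~Bulteau, N.~Gr\"uttemeier, C.~Komusiewicz, and M.~Sorge. Your
rugby mates don't need to know your colleagues: Triadic closure with edge
colors. In \emph{Proc.\ CIAC}, 2019. Full version: arXiv:1811.09411.
\bibitem{CFMY11} S.~Chakraborty, E.~Fischer, A.~Matsliah, and R.~Yuster.
Hardness and algorithms for rainbow connection. \emph{J.\ Comb.\ Optim.}, 21,
2011.
\bibitem{CJMZ08} G.~Chartrand, G.~L. Johns, K.~A. McKeon, and P.~Zhang. Rainbow
connection in graphs. \emph{Math.\ Bohem.}, 133, 2008.
\bibitem{Claude26} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, 2026.
\bibitem{C84} C.~J. Colbourn. The complexity of completing partial Latin
squares. \emph{Discrete Appl.\ Math.}, 8, 1984.
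\bibitem{Cook88} S.~A. Cook. Short propositional formulas represent
nondeterministic computations. \emph{Inf.\ Process.\ Lett.}, 26, 1988.
\bibitem{CPP16} M.~Cygan, M.~Pilipczuk, and M.~Pilipczuk. Known algorithms for
edge clique cover are probably optimal. \emph{SIAM J.\ Comput.}, 45, 2016.
\bibitem{DM14} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial
sparsification unless the polynomial-time hierarchy collapses. \emph{J.\ ACM},
61, 2014.
\bibitem{H81} I.~Holyer. The NP-completeness of some edge-partition problems.
\emph{SIAM J.\ Comput.}, 10, 1981.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have
strongly exponential complexity? \emph{J.\ Comput.\ Syst.\ Sci.}, 63, 2001.
\bibitem{KLS18} {\L}.~Kowalik, J.~Lauri, and A.~Soca{\l}a. On the fine-grained
complexity of rainbow coloring. \emph{SIAM J.\ Discrete Math.}, 32, 2018.
arXiv:1602.05608.
\bibitem{KS18} {\L}.~Kowalik and A.~Soca{\l}a. Tight lower bounds for list edge
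coloring. In \emph{Proc.\ SWAT}, 2018.
\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei,
T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH.
arXiv:2611.02650, 2026.
\bibitem{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic
proofs. In \emph{Proc.\ STOC}, 1994.
\bibitem{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points
carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, volume II,
1978.
\bibitem{Sch05} R.~Schuler. An algorithm for the satisfiability problem of
formulas in conjunctive normal form. \emph{J.\ Algorithms}, 54, 2005.
\bibitem{SH90} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard
problems. \emph{Math.\ Syst.\ Theory}, 23, 1990.
\end{thebibliography}

\end{document}
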